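\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
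\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Infinitely many Calabi-Yau algebras with the same periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The periodic cyclic homology $HP_*(A)$ of a smooth and proper dg algebra $A$ over $\CC$ carries a Hodge filtration. Iwanari \cite{Iw} constructed the period mapping which records how this filtration moves when $A$ is deformed. For Calabi-Yau $A$, he proved that deformations are unobstructed and that the period mapping is a monomorphism. This paper is about the global question which that infinitesimal Torelli theorem leaves open: do the periods determine a Calabi-Yau algebra, at least up to finitely many Morita equivalence classes?

Let us recall why one might expect so. The derived category of a K3 surface is determined by its Mukai lattice with its Hodge structure \cite{Or}. For polarized Calabi-Yau manifolds with fixed Hilbert polynomial, the period mapping has finite fibers (cf. \cite{Sz}). The birational Torelli statement fails for Calabi-Yau threefolds, but the counterexamples in \cite{OR} are derived equivalent, so they do not contradict a categorical Torelli theorem.

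By the periods of $A$ we mean Blanc's topological $K$-groups $\Kt_*(A)$, together with the Chern character $\Kt_*(A)\to HP_*(A)$ of \cite{Bl} and the Hodge filtration. These data depend only on the localizing motive $U(A)$. Our main result is that even the motive leaves infinitely many possibilities.

\begin{Theorem}\label{main}
For every $d\ge 27$ there are infinitely many smooth and proper Calabi-Yau dg algebras $A_n$ of dimension $d$ over $\CC$ such that:
\begin{enumerate}
\item $HH^0(A_n)=\CC$ and $HH^i(A_n)=0$ for $i<0$;
\item the groups $\Kt_i(A_n)$ are finitely generated, and the Chern character induces isomorphisms $\Kt_i(A_n)\otimes\CC\simeq HP_i(A_n)$;
\item the integral localizing motives $U(A_n)$ are all isomorphic;
\item no two of the $A_n$ are Morita equivalent.
\end{enumerate}
\end{Theorem}

Thus the $A_n$ have the same periods and the same algebraic $K$-theory. Taking the Euler form into account does not help:

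\begin{Corollary}\label{polarized}
The $A_n$ can be chosen so that the lattices $\Kt_*(A_n)/\mathrm{torsion}$, equipped with their Hodge filtrations and Euler forms, are all isomorphic.
\end{Corollary}

The proof has three steps. First we glue Calabi-Yau categories along a trivalent graph (Sections \ref{local} and \ref{gluing}). Informally, the result is the Fukaya category of a closed surface with coefficients in a local system of categories. A surface of genus at least two admits no grading. We cancel this obstruction by writing a shift functor of an abelian variety as a product of commutators (Section \ref{examples}). Next we reglue one loop of the graph by an autoequivalence $\varphi$ of a K3 surface. The motive does not see $\varphi$ as long as $1-\varphi$ is invertible on the algebraic Mukai lattice (Section \ref{motives}). Finally, the eigenvalues of $\varphi$ can be detected by Hochschild homology with coefficients in autoequivalences (Section \ref{jump}).

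The strategy is modeled on the knot surgery of Fintushel and Stern \cite{FS}, with $\det(1-t\varphi)$ in the role of the Alexander polynomial. With trivial, $2$-periodic coefficients, the gluing of Fukaya categories from pairs of pants is due to Lee \cite{Lee} for open surfaces and to Pascaleff and Sibilla \cite{PS} for closed ones. Local systems of dg categories on Liouville surfaces are studied by Mamaev \cite{Ma}. The piece which we reglue is a form of Kartal's mapping torus category \cite{Kar}, and he too distinguishes categories by means of continuous families of autoequivalences. We use no symplectic geometry in the proofs.

Our examples have large dimension and carry a nontrivial action of $\Gm$. The question remains open in dimension three, for algebras with $HH^1=0$, and for admissible subcategories of derived categories of varieties. We do not claim that the formal period mappings of the $A_n$ agree on their whole deformation spaces.

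\section{Annuli and pairs of pants}\label{local}

\subsection{}
{\it Convention.} Categories are $\CC$-linear presentable stable $\infty$-categories. Functors are linear and preserve colimits unless we say otherwise. We write $\Hom$ and $\Nat$ for the complexes of morphisms and of natural transformations. Invariants such as $HH$ and $U$ of a compactly generated category are those of its compact objects. We refer to \cite{HSS} for the symmetric monoidal category of localizing motives. Its unit $\one$ satisfies $\pi_0\operatorname{Map}(\one,\one[i])=K_{-i}(\CC)$.

The Hochschild homology with coefficients in an endofunctor $F$ is denoted by $\Tr(F)$. A compactly generated category is smooth if $\id$ is a compact endofunctor. In this case we call $\omega\in HH_d$ a \emph{volume form} if the cap product $\Nat(\id,F)[d]\to\Tr(F)$ is an isomorphism for every $F$. The existence of a volume form is the Calabi-Yau condition of dimension $d$.

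A \emph{localization} is a functor whose right adjoint is fully faithful and preserves colimits. We will use two standard facts.

\smallskip
(A) Let $\cX\to\cY$ be a localization of a compactly generated category, with kernel generated by compact objects of $\cX$. If $Y\in\cY$ is compact, then $Y\oplus Y[1]$ lifts to a compact object of $\cX$ \cite{Ne}. Localizing invariants, and traces of compatible endofunctors, take the localization sequence to an exact triangle.

\smallskip
(B) Let $f:\cX\to\cY$ be a functor of smooth categories with a colimit-preserving right adjoint $f_*$, and let $\omega\in HH_d(\cX)$. Then the cap product with $f(\omega)$ is the composite
\[
\Nat(\id,G)[d]\to\Nat(\id,f_*Gf)[d]\xrightarrow{\cap\omega}\Tr(f_*Gf)\to\Tr(G).
\]
Here $\Nat(\id,f_*Gf)=\Nat(ff_*,G)$ and $\Tr(f_*Gf)=\Tr(Gff_*)$, and the outer maps are induced by the counit.

\subsection{}
Let $\cC=\QCoh(X)$, where $X$ is a connected smooth projective variety of dimension $m$ with trivial canonical bundle. Then $HH_i(\cC)=0$ for $i>m$, and $HH_m(\cC)$ is spanned by a volume form $\omega$. Let $\mathsf G(X)$ be the group of isomorphism classes of autoequivalences which fix $\omega$.

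For $\mu\in\mathsf G(X)$ let $\cB(\mu)$ be the category of pairs $(E,x:E\to\mu E)$. The \emph{annulus} $\cA(\mu)$ is the full subcategory on which $x$ is invertible. The telescope $\varinjlim\mu^nE$ defines a localization $\cB(\mu)\to\cA(\mu)$. The free objects on $E$ in $\cB(\mu)$ and in $\cA(\mu)$ are $\bigoplus_{n\ge0}\mu^{-n}E$ and $\bigoplus_{n\in\ZZ}\mu^{-n}E$. We have
\[
\Hom_{\cB(\mu)}(E,F)=\fib\big(\Hom(E,F)\to\Hom(E,\mu F)\big).
\]
In particular, this complex vanishes if $x$ is invertible on $E$ and nilpotent on $F$.

\subsection{}
Let $\cT\simeq\operatorname{Fun}(\Delta^1,\cC)$ be the category of exact triangles. Take $\mu_1,\mu_2,\mu_3\in\mathsf G(X)$ with
\begin{equation}\label{vertex}
\mu_3\mu_2\mu_1\simeq[2].
\end{equation}
The \emph{pair of pants} $\cW=\cT\times_{\cC^3}\cT$ is the category whose objects are triples $M_1,M_2,M_3$ together with two exact triangles
\[
M_1\to M_2\to M_3,\qquad \mu_2^{-1}M_3\to M_2\to\mu_1M_1 .
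\]
Passing to the triple $(M_2,M_3,M_1[1])$ and rotating both triangles identifies $\cW$ with the pair of pants for $(\mu_2,\mu_3,\mu_1)$. Every construction below therefore has three cyclic versions.

Let $r_1:\cW\to\cB(\mu_1)$ send $M$ to $M_1$ with the composite $x_1:M_1\to M_2\to\mu_1M_1$. The objects with $M_3=0$ form a copy $j_{1*}:\cA(\mu_1)\to\cW$ of the annulus. By rotation we obtain $r_i$, $x_i$ and $j_{i*}$ for all $i$. Put $\cA_i=\cA(\mu_i)$.

\begin{Lemma}\label{adjoint}
The telescope of $r_i$ is a left adjoint $j_i^*$ of $j_{i*}$. Moreover, $\Hom(j_{i*}N,M)=\Hom_{\cB(\mu_i)}(N,r_iM)$, and $j_i^*j_{l*}=0$ for $i\ne l$.
\end{Lemma}

\begin{proof}
Let $i=1$. If one of two objects has $M_3=0$, then morphisms between them are the same as morphisms of the diagrams $M_1\to M_2\to\mu_1M_1$. The functor from such diagrams to $\cB(\mu_1)$ has the left adjoint $E\mapsto(E=E\to\mu_1E)$ and the right adjoint $E\mapsto(E\to\mu_1E=\mu_1E)$. Both agree with $j_{1*}$ on $\cA_1$. This proves the first two claims. On the images of $j_{2*}$ and $j_{3*}$ we have $M_1=0$ and $M_2=0$ respectively, so $x_1=0$ there.
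\end{proof}

Consequently $j^*=(j_1^*,j_2^*,j_3^*):\cW\to\cA_1\times\cA_2\times\cA_3$ is a localization.

\subsection{}
For $E\in\cC$ put $P_i=\bigoplus_{n\ge1}\mu_i^{-n}E$. Define $\ell(E)\in\cW$ by
\[
M_1=P_1,\qquad M_2=P_1\oplus E\oplus P_2,\qquad M_3=E\oplus P_2
\]
with the two evident split triangles. Note that $\mu_2^{-1}M_3=P_2$ and $\mu_1M_1=P_1\oplus E$. Define $\hat\ell(E)$ in the same way, with $P_i$ replaced by the product $\hat P_i=\prod_{n\ge1}\mu_i^{-n}E$.

\begin{Lemma}\label{free}
We have $\Hom(\ell(E),M)=\Hom(E,M_2)$. The cone of $\ell(E)\to\hat\ell(E)$ lies in the image of $j_*$, and $\Hom(j_*N,\hat\ell(E))=0$ for all $N$.
\end{Lemma}

\begin{proof}
Both triangles of $\ell(E)$ are sums of elementary triangles $(F=F\to0)$ and $(0\to F=F)$. In $\cT$ these corepresent the morphisms from $F$ to the first and to the second term, respectively. The elementary triangles join the summands of $M_1,M_2,M_3$ into a single chain, infinite in both directions, with center $E\subset M_2$. Thus $\Hom(\ell(E),M)$ is the limit of an infinite zigzag. In it, the term of each elementary triangle maps isomorphically to the term of the adjacent summand nearer to the center. Hence the limit is $\Hom(E,M_2)$.

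The cone has terms $Q_1$, $Q_1\oplus Q_2$, $Q_2$, where $Q_i=\hat P_i/P_i$. It is the sum of an object with $M_3=0$ and an object with $M_1=0$. Each $r_i\hat\ell(E)$ is a limit of objects on which $x_i$ is nilpotent, so the last claim follows from Lemma \ref{adjoint}.
\end{proof}

\begin{Lemma}\label{kernels}
\begin{enumerate}
\item The category $\cW$ is compactly generated and smooth.
\item For a proper subset $I\subset\{1,2,3\}$, the kernel of $(j_i^*)_{i\in I}$ is generated by compact objects of $\cW$.
\item Suppose that $\mu_1=\mu_2=\id$, and put $R=\CC[x,y]/(xy)$. Then $\ker j_3^*\simeq\Mod_R\otimes\,\cC$, and on this kernel $j_1^*$ and $j_2^*$ invert $x$ and $y$. In particular, $\ker j^*$ is generated by compact objects of $\cW$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The three versions of $\ell(E)$, for compact $E$, are compact generators. Passing to left adjoints exhibits the compact objects of $\cW$ as a pushout of dg categories of finite type. They therefore form a dg category of finite type, which is smooth \cite{TV}.

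The right orthogonal of the objects $\ell(E)$ is $\cA_3$, so they generate $\ker j_3^*$. If $x_1$ is invertible on $M$, then the cone of $j_{1*}r_1M\to M$ has $M_1=0$. Hence $\cA_1\times\cA_2$ is the kernel of the functor $M\mapsto\cone(x_1)$. This functor preserves limits and colimits. Its left adjoint therefore takes compact generators of $\cC$ to compact generators of $\ker(j_1^*,j_2^*)$. This proves (2).

In (3), everything is obtained by tensoring with $\cC$ from the case $\cC=\Mod_\CC$. There $\End(\ell(\CC))=P_1\oplus\CC\oplus P_2$, and $(j_1^*,j_2^*)$ maps this algebra isomorphically onto $R\subset\CC[x^{\pm1}]\times\CC[y^{\pm1}]$. The kernel of $j^*$ is generated by the perfect module $R/(x+y)$.
\end{proof}

\subsection{}
The torus $\Gm^3$ acts on $\cW=\cT\times_{\cC^3}\cT$ by rescaling the three identifications. The $x_i$ have weights $w_i$ with $w_1+w_2+w_3=0$, any two of which are linearly independent. Our generators are equivariant, so the Hochschild complexes are graded by weights. We indicate weights by a subscript.

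The weights of $HH(\cA_i)$ lie in $\ZZ w_i$. Its weight zero part is the complex of chains on a circle with coefficients in $HH(\cC)$, that is, $\cone(1-\mu_i)$. The top homology of this complex lies in degree $m+1$ and is spanned by $\theta_i=[S^1]\otimes\omega$. This class is well defined up to sign.

\begin{Lemma}\label{localHH}
\begin{enumerate}
\item The functor $j^*$ induces $HH(\cW)_{\ne0}\simeq\bigoplus_iHH(\cA_i)_{>0}$.
\item The complex $HH(\cW)_0$ has no homology above degree $m+1$. In that degree its homology is spanned by a volume form $\omega_\cW$ with $j_i^*\omega_\cW=\pm\theta_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{free}, the weights of $HH(\ker j_3^*)$ lie in the closed cone spanned by $w_1,w_2$, and its weight zero part is $HH(\cC)$. A positive multiple of $w_3$ lies outside this cone, so $j_3^*$ is an isomorphism in that weight. A weight in the interior of one of the other two cones lies neither in this cone nor in $\ZZ w_3$, so it does not occur in $HH(\cW)$. The three cones cover the plane, and (1) follows by rotation.

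The triangles $HH(\cC)\to HH(\cW)_0\to HH(\cA_i)_0$ give the vanishing in (2). They also show that $HH_{m+1}(\cW)_0$ injects into $\CC\theta_i$.

It remains to construct $\omega_\cW$. We use two results of Brav and Dyckerhoff \cite[Sections 5 and 6]{BD}. The functor from three points to the $A_2$-quiver, given by the three indecomposables, has a relative left Calabi-Yau structure of dimension one. Two relative structures which are compatible on a common boundary induce a left Calabi-Yau structure on the pushout.

Tensor the first structure with $\omega$. We get a relative structure on the left adjoint $\cC^3\to\cT$ of the functor taking the terms of a triangle. Its boundary class is a multiple of $(\omega,-\omega,\omega)$, because it vanishes in $HH(\cT)$. We normalize this multiple to be one. Since the $\mu_i$ fix $\omega$, the two copies glue to a volume form $\omega_\cW$. It comes from a class in the pushout of the Hochschild complexes, with boundary $\pm(\omega,-\omega,\omega)$.

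The functor $j_1^*$ is the map of pushouts from $\cT\sqcup_{\cC^3}\cT$ to $\cC\sqcup_{\cC^2}\cC$ which kills the third copy of $\cC$. So $j_1^*\omega_\cW$ is the class on the circle with boundary $\pm(\omega,-\omega)$, namely $\pm\theta_1$. The same argument applies to $j_2^*$ and $j_3^*$.
\end{proof}

\section{Gluing along a trivalent graph}\label{gluing}

\subsection{}
A \emph{gluing datum} on $X$ consists of the following:
\begin{itemize}
\item a finite connected trivalent graph, loops being allowed;
\item at each vertex $v$, a numbering of its half-edges by $1,2,3$, and autoequivalences $\mu_h\in\mathsf G(X)$ for these half-edges $h$ which satisfy \eqref{vertex};
\item for each edge $e=(h,h')$, an autoequivalence $g_e$ with $g_e\omega=\pm\omega$, and an isomorphism $g_e\mu_h^{-1}\simeq\mu_{h'}g_e$.
\end{itemize}
We require that $\mu_1=\mu_2=\id$ at one vertex, called the \emph{root}.

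Each edge gives an equivalence $\gamma_e:\cA_h\to\cA_{h'}$, $(E,x)\mapsto(g_eE,g_e(x^{-1}))$. We put $\cA_e=\cA_h$. From now on write $\cW=\prod_v\cW_v$ and
\[
j^*=(j_+^*,j_-^*):\cW\to\cA_+\times\cA_-,
\]
where $\cA_+$ and $\cA_-$ are the products of the annuli of the first and of the second half-edges. Let $\gamma:\cA_+\to\cA_-$ be the product of the $\gamma_e$. Define
\[
\cD=\{(M,\vartheta)\mid M\in\cW,\ \vartheta:\gamma j_+^*M\xrightarrow{\sim}j_-^*M\}.
\]

\begin{Theorem}\label{glue}
The category $\cD$ is the category of modules over a smooth and proper dg algebra. Suppose that the volume forms of Lemma \ref{localHH} agree along all edges. Then $\cD$ is Calabi-Yau of dimension $m+1$, with $HH^0(\cD)=\CC$ and $HH^{<0}(\cD)=0$.
\end{Theorem}

The hypothesis can always be arranged by replacing some $g_e$ with $g_e[1]$. Indeed $\gamma_e\theta_h=\pm\theta_{h'}$, and $[1]$ acts on Hochschild homology by $-1$. The proof of the theorem occupies the rest of this section.

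Let $\pi^*:\cD\to\cW$ be the projection, and put $q^*=j_+^*\pi^*$. Then
\[
\Hom_\cD(M,N)=\fib\big(\Hom(\pi^*M,\pi^*N)\to\Hom(q^*M,q^*N)\big).
\]
This formula and Lemma \ref{adjoint} show that the right adjoints of $q^*$ and $\pi^*$ are
\begin{equation}\label{push}
q_*N=j_{+*}N\oplus j_{-*}\gamma N,\qquad \pi_*M=M\oplus j_*\sigma j^*M,
\end{equation}
with their evident gluing isomorphisms. Here $\sigma$ exchanges $\cA_+$ and $\cA_-$ by means of $\gamma^{\pm1}$. Both adjoints preserve colimits, $q^*$ is a localization, and there is an exact triangle
\begin{equation}\label{cech}
\id\to\pi_*\pi^*\to q_*q^*.
\end{equation}
An object $M$ is compact if and only if $\pi^*M$ is compact.

\subsection{}
We produce a generator by the method used for schemes in \cite{BV}.

\begin{Lemma}\label{generator}
The category $\cD$ has a compact generator. For every localizing invariant $H$,
\begin{equation}\label{MV}
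H(\cD)=\fib\Big(\bigoplus_vH(\cW_v)\xrightarrow{\ j_+^*-\gamma^{-1}j_-^*\ }\bigoplus_eH(\cA_e)\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Choose a spanning tree. Begin with the product of the annuli of the edges outside the tree. Add the vertices one at a time, proceeding from the leaves to the root, each together with its edge toward the root. Every step replaces the category $\cD'$ built so far by
\[
\cD''=\cD'\times_{\prod_{i\in I}\cA_i}\cW_v .
\]
Here $|I|=2$, except at the root, where $|I|=3$.

By Lemma \ref{kernels}, the kernel of $\cW_v\to\prod_{i\in I}\cA_i$ is generated by a compact object of $\cW_v$. It is also the kernel of $\cD''\to\cD'$. Suppose that $\cD'$ has a generator $Y$ with compact components. By (A), $Y\oplus Y[1]$ extends to an object of $\cD''$ with compact components. Together with the generator of the kernel, it generates $\cD''$. The equality of the two kernels also shows that $H$ preserves each of these fiber products, which gives \eqref{MV}.
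\end{proof}

\subsection{}
The next argument imitates the adelic computation of the cohomology of a curve. The functors in it are exact, but need not preserve colimits.

\begin{Lemma}
The category $\cD$ is proper.
\end{Lemma}

\begin{proof}
A complex $P$ is perfect if $V\mapsto P\otimes V$ preserves products of complexes. It is therefore enough to show that $V\mapsto Y\otimes V$ preserves products for every compact $Y\in\cD$.

Let $\id\to\Lambda$ be the projection of $\cW$ onto the right orthogonal of the image of $j_*$. By Lemma \ref{free},
\[
\Lambda(\ell(E)\otimes V)=\hat\ell(E\otimes V).
\]
For compact $E$ this preserves products in $V$, because $\cC$ is proper. Hence $V\mapsto\Lambda(M\otimes V)$ preserves products for all compact $M\in\cW$.

At each vertex we have $j_3^*\hat\ell=0$, and the $\ell(E)$ generate $\ker j_3^*$. Thus, for any half-edge $h$, the arrow of functors
\[
j_h^*M\otimes(-)\to j_h^*\Lambda(M\otimes-)
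\]
vanishes for compact $M\in\ker j_h^*$. So it descends to an arrow $N\otimes(-)\to T_hN$ which is an exact functor of the compact object $N\in\cA_h$. If $N=\bigoplus_{n\in\ZZ}\mu_h^{-n}E$ is free, then $(T_hN)(V)$ is the completion of $N\otimes V$ in the direction $n\to+\infty$.

For an edge $e=(h,h')$, identify the two annuli by $\gamma_e$ and put
\[
Q_eN=\cone\big(N\otimes(-)\to T_hN\oplus T_{h'}N\big).
\]
The equivalence $\gamma_e$ preserves free objects and reverses the direction of $n$. For free $N$ we therefore get $(Q_eN)(V)=\prod_{n\in\ZZ}\mu_h^{-n}E\otimes V$. This preserves products, and hence so does $Q_eN$ for every compact $N$.

Now consider the fiber $F(V)$ of $Y\otimes V\to\pi_*\Lambda(\pi^*Y\otimes V)$. By \eqref{push}, $\pi^*F(V)$ lies in the image of $j_*$. Thus $F(V)=q_*q^*F(V)$. Again by \eqref{push}, the component of $q^*F$ at $e$ is $Q_e(j_h^*\pi^*Y)[-1]$. Since $\pi_*$ and $q_*$ preserve products, so does $V\mapsto Y\otimes V$.
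\end{proof}

\subsection{}
We turn to smoothness. The essential point is the second summand of $\pi^*\pi_*$.

\begin{Lemma}\label{cross}
The endofunctor $j_*\sigma j^*$ of $\cW$ is compact. If $G$ is an endofunctor with $j^*G=0$, then $\Nat(j_*\sigma j^*,G)=0$.
\end{Lemma}

\begin{proof}
It suffices to treat a summand $j_{h'*}\gamma_ej_h^*$, the others being symmetric. Let $r^L_h$ denote the left adjoint of $r_h$, and let $K$ be the composite
\[
\cB(\mu_h)\to\cA_h\xrightarrow{\gamma_e}\cA_{h'}\subset\cB(\mu_{h'}).
\]
By Lemma \ref{adjoint} our summand is $r^L_{h'}Kr_h$. Therefore
\[
\Nat(j_{h'*}\gamma_ej_h^*,G)=\Nat(K,G'),\qquad G'=r_{h'}Gr_h^L.
\]
Write $y$ for the structure map in $\cB(\mu_{h'})$. The telescope presentation exhibits $K(E,x)$ as the cone of $1-yx$ on the free object generated by $g_eE$. Thus $K$ is the cone of an endomorphism of $\mathrm{free}\circ g_e\circ\mathrm{forget}$. This functor is compact since $\cC$ is smooth, which proves the first claim.

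If $j^*G=0$, then the values of $G'$ have zero telescope. So $G'$ is the filtered colimit of the functors $\fib(y^n)\circ G'$, on whose values $y$ is nilpotent. The functor $K$ is compact and $y$ is invertible on its values. Hence $\Nat(K,G')=0$.
\end{proof}

\begin{Lemma}
The category $\cD$ is smooth.
\end{Lemma}

\begin{proof}
Apply \eqref{cech} on both sides of an endofunctor $F$. Then $\Nat(\id,F)$ becomes a finite limit of the complexes
\[
\Nat(\id,a_*a^*Fb_*b^*)=\Nat(a^*b_*,a^*Fb_*),\qquad a,b\in\{\pi,q\}.
\]
So it suffices to show that each $a^*b_*$ is compact. By adjunction, the compactness of $\id_\cW$ implies that of $j_\pm^*$, $j_{\pm*}$ and $j_\pm^*j_{\pm*}$. Now use \eqref{push} and Lemma \ref{cross}.
\end{proof}

\subsection{}
{\it Proof of Theorem \ref{glue}.}
It remains to prove the statements about the Calabi-Yau case. Each $\gamma_e$ exchanges positive and negative weights. By Lemma \ref{localHH} (1), the nonzero weights cancel in \eqref{MV}, and
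\begin{equation}\label{MV0}
HH(\cD)=\fib\Big(\bigoplus_vHH(\cW_v)_0\to\bigoplus_eHH(\cA_e)_0\Big).
\end{equation}
Hence $HH_i(\cD)=0$ for $i>m+1$. Since the graph is connected, $HH_{m+1}(\cD)$ is spanned by a class $\omega_\cD$ which restricts to the given volume forms. The assertions on Hochschild cohomology will follow once we know that $\omega_\cD$ is a volume form.

By \eqref{cech}, every endofunctor of $\cD$ is obtained by cones and shifts from functors of the form $H\pi^*$. Decompose $H$ by the unit $H\to q_*q^*H$, and then $q^*H$ by the unit $q^*H\to q^*Hj_*j^*$. We are reduced to checking the cap product for three types of functors $F$.

\smallskip
(i) $F=q_*Gq^*$. By (B) for $j_+^*$, the class $q^*\omega_\cD$ is a volume form. The claim follows from (B) for $q^*$.

\smallskip
(ii) $F=\pi_*G\pi^*$ with $j^*G=0$. We have $\pi^*\pi_*=\id\oplus j_*\sigma j^*$. Moreover $\Nat(j_*\sigma j^*,G)=0$ by Lemma \ref{cross}, and $\Tr(Gj_*\sigma j^*)=\Tr(\sigma j^*Gj_*)=0$. Thus the outer maps in (B) for $\pi^*$ are isomorphisms. So is the composite, because $\pi^*\omega_\cD$ is a volume form.

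\smallskip
(iii) $F=q_*G\pi^*$ with $Gj_*=0$. Then $\Tr(F)=\Tr(G\pi^*q_*)=0$. Put $G'=j_{+*}G\oplus j_{-*}\gamma G$. By \eqref{push} and the volume form on $\cW$,
\[
\Nat(\id,F)=\Nat(q^*\pi_*,G)=\Nat(\id_\cW,G')\simeq\Tr(G')[-m-1].
\]
The last complex vanishes by cyclicity of the trace. \qed

\section{Construction of the algebras}\label{examples}

\subsection{}
Let $C$ be an elliptic curve with origin $o$.

\begin{Lemma}\label{commutator}
The shift $[2]$ is a product of six commutators in $\mathsf G(C^2)$.
\end{Lemma}

\begin{proof}
For coprime $p,q$ let $a_{p,q}$ be the tensor product with the pullback of $\OO(o)$ under $(z,w)\mapsto pz+qw$. These functors commute, and they are conjugate under $SL_2(\ZZ)\subset\mathsf G(C^2)$. Put $a=a_{1,0}$. The divisor of $\wp(z)-\wp(w)$ gives $a_{1,1}a_{1,-1}=a^2a_{0,1}^2$. Hence
\[
a^{12}=(a_{1,1}^6a^{-6})(a_{1,-1}^6a_{0,1}^{-6})(a^6a_{0,1}^{-6})
\]
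is a product of three commutators.

Let $b$ be the spherical twist in $\OO_C$, acting on the first factor. It fixes $\omega$. By \cite[Section 3d]{ST} we have $aba=bab$ and $(ab)^6=[2]$. Thus $b$ is conjugate to $a$, and $[2]=(a^2ba)^3$. Replacing one letter $b$ by $a$ changes a word by a commutator. Three such replacements lead to $a^{12}$.
\end{proof}

Fix $d\ge27$ and put $X_0=C^{d-3}$. Invert the relation of Lemma \ref{commutator} and take its twelfth external tensor power, acting trivially on the remaining factors of $X_0$. We obtain commutators $c_i=u_i^{-1}v_iu_iv_i^{-1}$ in $\mathsf G(X_0)$ with
\[
c_1c_2\cdots c_6=[-24].
\]

We define a gluing datum on $X_0$. For $1\le i\le6$ take a vertex with
\[
(\mu_1,\mu_2,\mu_3)=(u_i,\ v_iu_i^{-1}v_i^{-1},\ c_i[2]),
\]
and join its first two half-edges, using $g=v_i$. Two free half-edges carrying $\nu$ and $\nu'$ can be attached, using $g=\id$, to a new vertex with $(\mu_1,\mu_2,\mu_3)=(\nu^{-1},\nu'^{-1},\nu\nu'[2])$. After five such steps a single free half-edge remains, and it carries
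\[
c_1\cdots c_6[22]=[-2].
\]
Attach it to the third half-edge of a root with $(\mu_1,\mu_2,\mu_3)=(\id,\id,[2])$. Join the other two half-edges of the root to a loop $e_0$.

Finally, shift some of the $g_e$ so that the volume forms agree. Then $g_{e_0}=[\delta]$ with $\delta\in\{0,1\}$.

\subsection{}
Let $S$ be an elliptic K3 surface of Picard rank two, with a section $s$ and a singular fiber $f$. Both curves are irreducible and rational. Let $W_0\subset K_0(S)$ be spanned by $\OO_S$, $\OO_s$, $\OO_f$ and the common class of the points of $s\cup f$. This subgroup is stable under duals. It maps isomorphically onto the algebraic Mukai lattice, which is unimodular. Hence the kernels in $W_0\otimes W_0\subset K_0(S\times S)$ form a ring isomorphic to $\End(W_0)$. Its unit gives a decomposition of motives
\[
U(S)=W\oplus T,\qquad W=W_0\otimes\one .
\]

\begin{Lemma}\label{K3}
For any $P,Q\in SL_2(\ZZ)$ there is an element of $\mathsf G(S)$ which acts on $W\oplus T$ by $(P\otimes Q)\oplus\id$, for a fixed identification $W_0\simeq\ZZ^2\otimes\ZZ^2$.
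\end{Lemma}

\begin{proof}
Consider the group generated by the spherical twist $\tau$ in $\OO_S$ and the tensor products with line bundles. For $\varphi=\tau$, the kernel of $\id-\varphi$ has class $\OO_S\boxtimes\OO_S$. For $\varphi=\otimes\,\OO(-s)$ or $\otimes\,\OO(-f)$, the class $\id-\varphi$ is the tensor product with $\OO_s$ or $\OO_f$. This is a combination of functors which factor through the normalization $\mathbb P^1$ or through a point of the curve. In each case the class lies in $W_0\otimes W_0$. Hence the group preserves the decomposition and acts trivially on $T$. In particular, it fixes the volume form.

Put $f'=f+s$, so that $f'^2=0$ and $f\cdot f'=1$. Write a Mukai vector $(r,af+bf',c)$ as the matrix $\left(\begin{smallmatrix}r&b\\a&c\end{smallmatrix}\right)$. Then $\OO(f)$ adds the first row to the second, and $\OO(f')$ adds the first column to the second. The twist $\tau$ replaces $(r,c)$ by $(-c,-r)$. The conjugates of these two operations by $\tau$ subtract the second column from the first, and the second row from the first. These four operations generate the image of $SL_2(\ZZ)\times SL_2(\ZZ)$.
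\end{proof}

For $n\ge3$ choose $P_n,Q_n\in SL_2(\ZZ)$ of traces $n+1$ and $n$. Let $\varphi_n$ be given by Lemma \ref{K3} for $((-1)^\delta P_n,Q_n)$. Then $\psi_n=\varphi_n[\delta]$ acts on $W\oplus T$ by $(P_n\otimes Q_n)\oplus(-1)^\delta$. A computation with eigenvalues gives
\begin{equation}\label{det}
\det(1-P_n\otimes Q_n)=(\operatorname{tr}P_n-\operatorname{tr}Q_n)^2=1 .
\end{equation}
On the other hand, $\varphi_n$ is semisimple on $HH_*(S)$, and its spectral radius tends to infinity with $n$.

\subsection{}
Let $X=X_0\times S$. We let the gluing datum above act on the first factor, except that on the loop $e_0$ we put
\[
g_{e_0}=\id\boxtimes\psi_n .
\]
Denote the glued category by $\cD_n$. The volume forms still agree, because $\varphi_n\in\mathsf G(S)$. By Theorem \ref{glue}, $\cD_n=\Mod_{A_n}$ for a smooth and proper Calabi-Yau algebra $A_n$ of dimension $d$ which satisfies Theorem \ref{main} (1).

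\section{Motives and periods}\label{motives}

\subsection{}
We first prove Theorem \ref{main} (3).

\begin{Proposition}
The isomorphism class of $U(\cD_n)$ is independent of $n$.
\end{Proposition}

\begin{proof}
We begin with the datum on $X_0$, and put $\cC_0=\QCoh(X_0)$. Let $\cD^{\mathrm{cut}}$ be obtained by gluing along all edges except $e_0$. Let $\cZ$ be the kernel of the localization $\cD^{\mathrm{cut}}\to\cA_1\times\cA_2$ at the two free half-edges. The proof of Lemma \ref{generator} shows that both categories are generated by objects with compact components. For $\cZ$, one uses in the last step the localization $\ker(j_1^*,j_2^*)\to\cA_3$ and Lemma \ref{kernels} (3).

Identify $\cA_1$ and $\cA_2$ by $y=x^{-1}$. The boundary map of the localization sequence has two components
\[
\alpha,\beta:L\to M,\qquad L=U(\CC[x^{\pm1}])\otimes U(\cC_0),\quad M=U(\cZ)[1].
\]
The localization $\cD_n\to\cA_{e_0}$ has the kernel $\cZ\otimes\QCoh(S)$. Comparing it with the localization of $\cD^{\mathrm{cut}}\otimes\QCoh(S)$, we find
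\begin{equation}\label{pencil}
U(\cD_n)=\fib\big(\alpha\otimes1+\beta\otimes\psi_n:L\otimes U(S)\to M\otimes U(S)\big).
\end{equation}

The fundamental theorem for localizing invariants gives
\[
L=L_0\oplus L_+\oplus L_-\oplus L_1 .
\]
Here $L_0=U(\cC_0)$ is given by the unit, and $L_1=U(\cC_0)[1]$ is given by $x\in K_1(\CC[x^{\pm1}])$. The summands $L_+$ and $L_-$ come from the fibers of the maps $U(\CC[x])\to\one$ and $U(\CC[y])\to\one$ of evaluation at zero.

By Lemma \ref{kernels} (3), $\cD^{\mathrm{cut}}$ contains $\Mod_R\otimes\,\cC_0$, and the boundary map vanishes on the image of its motive. The homomorphisms from $\CC$, $\CC[x]$ and $\CC[y]$ to $R$ therefore give
\begin{equation}\label{vanish}
(\alpha+\beta)|_{L_0}=0,\qquad\alpha|_{L_+}=0,\qquad\beta|_{L_-}=0 .
\end{equation}

To control $L_1$, let $\cD^\circ$ be the category obtained from $\cD^{\mathrm{cut}}$ by gluing $e_0$ with $g_{e_0}=\id$. The module $R$ glues to itself. So $E\mapsto R\otimes E$ is a functor $\cC_0\to\cD^\circ$ which preserves compact objects. Its right adjoint also preserves compact objects, since both categories are smooth and proper. Restricting this adjoint to $\cZ$ gives a map $\rho:M\to U(\cC_0)[1]$. It factors through $U(\cD^\circ)[1]$, so
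\[
\rho(\alpha+\beta)=0 .
\]
Together with \eqref{vanish}, this shows that $\rho\alpha$ vanishes on $L_+$ and $L_-$.

On $R$-modules supported at the origin, the right adjoint is the forgetful functor. Thus $\rho\alpha$ is the tensor product of $U(\cC_0)$ with a map $U(\CC[x^{\pm1}])\to\one[1]$. It vanishes on $L_0$ because $K_{-1}(\CC)=0$. On $L_1$ it is multiplication by the length of the boundary of the unit
\[
(x,1)=(x^2+y)/(x+y)\in\CC[x^{\pm1}]\times\CC[y^{\pm1}].
\]
Up to sign, this length is $\dim R/(x^2+y)-\dim R/(x+y)=3-2=1$. So $\rho\alpha|_{L_1}$ is an isomorphism. Write $M=M'\oplus U(\cC_0)[1]$, where $\rho$ is the second projection.

Now split \eqref{pencil} according to $U(S)=W\oplus T$. The summand for $T$ does not depend on $n$. In the summand for $W$, the composite with $\rho\otimes1$ is $\rho\alpha\otimes(1-\psi_n)$. By \eqref{det}, it is an isomorphism on $L_1\otimes W$, and it is zero on the other three summands. Cancelling this isomorphism and using \eqref{vanish}, we are left with the fiber of
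\[
\big(\alpha\otimes(1-\psi_n),\ \beta\otimes\psi_n,\ \alpha\otimes1\big):(L_0\oplus L_+\oplus L_-)\otimes W\to M'\otimes W .
\]
Both $1-\psi_n$ and $\psi_n$ are automorphisms of $W$. Hence this is isomorphic to the fiber of $(\alpha,\beta,\alpha)\otimes1$, which does not depend on $n$.
\end{proof}

\subsection{}
The next result gives Theorem \ref{main} (2).

\begin{Proposition}\label{lattice}
For every gluing datum, the groups $\Kt_i(\cD)$ are finitely generated and $\Kt_i(\cD)\otimes\CC\simeq HP_i(\cD)$. The K\"unneth formula for $\Kt$ holds for the tensor product of $\cD$ with its opposite.
\end{Proposition}

\begin{proof}
Both $\Kt$ and $HP$ take localization sequences to triangles, and the assertions hold for smooth projective varieties \cite{Bl}. For a dg category graded by nonnegative weights, both invariants agree with those of the weight zero part. For $\Kt$ this follows from homotopy invariance \cite{AH}. For $HP$ it follows from the Cartan homotopy formula for the Euler derivation.

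Each of the following categories has such a grading, with weight zero part $\cC$:
\begin{itemize}
\item $\cB(\mu)$, generated by the free objects;
\item the kernel of $\cB(\mu)\to\cA(\mu)$, generated by the objects $(E,0)$;
\item $\ker j_3^*$, generated by the objects $\ell(E)$.
\end{itemize}
The first assertion thus passes to $\cA(\mu)$, then to the pairs of pants, and then to $\cD$ by \eqref{MV}. The same reduction in each variable derives the K\"unneth formula from the one for $X\times X$.
\end{proof}

\section{Jump loci and the failure of the Torelli theorem}\label{jump}

\subsection{}
Let $A$ be smooth and proper. By To\"en and Vaqui\'e \cite{TV}, the autoequivalences of $\Mod_A$ form a group scheme $\Aut(A)$ locally of finite type. For a homomorphism $\lambda:\Gm\to\Aut(A)$, the functions $t\mapsto\dim H_i\Tr(\lambda(t))$ are upper semicontinuous. We call $t\in\CC^\times$ a \emph{jump point} of $\lambda$ if one of them exceeds its generic value at $t$. Let $J(A)\subset\CC^\times$ be the set of jump points of all such $\lambda$. It is a Morita invariant.

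\begin{Lemma}\label{bounded}
The set $J(A)$ is bounded.
\end{Lemma}

\begin{proof}
Every $\lambda$ is conjugate into a fixed maximal torus $\mathsf T$ of the identity component of $\Aut(A)$, and traces are invariant under conjugation. The graded dimension of the trace is a constructible function on $\mathsf T$. Hence there are finitely many Laurent polynomials $p_j$ on $\mathsf T$ such that this dimension depends only on which of them vanish.

At a jump point $t$ of $\lambda:\Gm\to\mathsf T$, some $p_j\circ\lambda$ vanishes without being identically zero. The coefficients of $p_j\circ\lambda$ are sums of subsets of the coefficients of $p_j$. So the nonzero ones lie in a finite set $\Omega$ which is independent of $\lambda$. Cauchy's bound for roots gives $|t|\le1+\max_{z,z'\in\Omega}|z/z'|$.
\end{proof}

\begin{Lemma}\label{eigen}
Every eigenvalue of $\varphi_n$ on $HH_*(S)$ belongs to $J(A_n)$.
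\end{Lemma}

\begin{proof}
Let $\lambda(t)$ be the autoequivalence which multiplies the gluing isomorphism $\vartheta$ at $e_0$ by $t$. It induces the identity on $\cW$. The proofs of \eqref{MV} and \eqref{MV0} apply to its trace. They compute $\Tr(\lambda(t))$ by the complex \eqref{MV0}, with the map induced by $\gamma_{e_0}$ multiplied by $t^{\pm1}$. Replacing $\lambda$ by its inverse if necessary, we assume that the factor is $t$.

Let $K(t)$ be this trace for the Calabi-Yau datum on $X_0$, whose dimension is $d-2$. Then
\[
H_{d-2}K(t)=\ker\Big(\bigoplus_v\CC\,\omega_{\cW_v}\to\bigoplus_e\CC\,\theta_e\Big).
\]
The edges other than $e_0$ force all coefficients to be equal. The loop $e_0$ forces them to be annihilated by $1-t$. So this group is $\CC$ for $t=1$ and zero otherwise.

For $\cD_n$, the K\"unneth formula gives
\[
\Tr(\lambda(t))\simeq\bigoplus_\xi K(tz_\xi)[\deg\xi].
\]
Here $\xi$ runs through a homogeneous eigenbasis for $\varphi_n$ on $HH_*(S)$, with eigenvalues $z_\xi$. By semicontinuity, each summand has at least its generic dimension in every degree. At $t=z_\xi^{-1}$, the summand for $\xi$ has strictly more in one degree. So $z_\xi^{-1}$ is a jump point. The set of eigenvalues is closed under inversion, and the lemma follows.
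\end{proof}

\subsection{}
{\it Proof of Theorem \ref{main}.}
Assertions (1), (2) and (3) have been proved for all $A_n$. The spectral radius of $\varphi_n$ tends to infinity. By Lemmas \ref{bounded} and \ref{eigen}, each Morita equivalence class contains only finitely many $A_n$. Passing to a subsequence gives (4). \qed

\medskip
{\it Proof of Corollary \ref{polarized}.}
For $i=0,1$, the lattices $\Kt_i(A_n)/\mathrm{torsion}$ with their Hodge filtrations are independent of $n$. The Euler forms are unimodular, since by Proposition \ref{lattice} the class of the diagonal provides an inverse. They are symmetric or skew-symmetric, because the Serre functor is a shift. They identify each filtration with its dual, by the degeneration theorem \cite{Kal} and the nondegeneracy of the Mukai pairing \cite{Sh}.

We thus have unimodular $\pm$-hermitian forms on a fixed object of an additive category with duality, namely the category of lattices with filtered complexification. An object whose endomorphism ring is a finitely generated abelian group carries only finitely many such forms up to isometry \cite{BKW}. Passing to a further subsequence completes the proof. \qed

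\end{document}
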